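\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[The twisted Euler-Poincar\'e formula]{A short proof of the twisted Euler-Poincar\'e formula for graded affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of Chan's theorem that the twisted Euler-Poincar\'e pairing of a graded affine Hecke algebra equals the twisted elliptic pairing of Ciubotaru-He. The proof applies to every diagram automorphism, inner or not. We also give a short proof of Chan's theorem on the $\Ext$-groups of rigid modules.
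\end{abstract}

\section{Introduction}

This paper concerns a formula of Chan \cite{Ch1}, which computes the alternating trace of a diagram automorphism on the $\Ext$-groups of a graded affine Hecke algebra in terms of Weyl group characters. We show that the formula follows from the Koszul resolution over a polynomial ring and a calculation with one simple reflection.

To state it, let $\HH$ be the graded affine Hecke algebra of a root datum $(R,V,R^\vee,V^\vee)$ with Weyl group $W$ and parameter function $k$. Let $\delta$ be a diagram automorphism (Section \ref{ss delta}). For finite-dimensional $\HH\rtimes\langle\delta\rangle$-modules $X$ and $Y$, the twisted Euler-Poincar\'e pairing of \cite{Ch1} and the twisted elliptic pairing of Ciubotaru-He \cite{CH} are
\begin{align*}
\EP^\delta_\HH(X,Y)&=\sum_i(-1)^i\tr\bigl(\delta^*\mid\Ext^i_\HH(X,Y)\bigr),\\
\langle X,Y\rangle_W^{\delta-\mathrm{ellip},V}&=\frac1{|W|}\sum_{w\in W}\tr_X(w\delta)\,\overline{\tr_Y(w\delta)}\,\mathrm{det}_V(1-w\delta).
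\end{align*}

\begin{theorem}[Theorem \ref{thm EP}]\label{thm main}
For every diagram automorphism $\delta$ and all finite-dimensional $\HH\rtimes\langle\delta\rangle$-modules $X$ and $Y$,
\[ \EP^\delta_\HH(X,Y)=\langle X,Y\rangle_W^{\delta-\mathrm{ellip},V}. \]
\end{theorem}

\noindent
Here $R$ need not be crystallographic or span $V$, and $k$ may be complex. The cases $\delta=\Id$ and $\delta=\theta=-w_0$, where $w_0$ is the longest element of $W$, form \cite[Theorem 1.1]{Ch1}. The untwisted formula goes back, in other settings, to Reeder \cite{Re} and Opdam-Solleveld \cite{OS}. A remark in \cite{Ch1} asserts that the formula can fail for outer automorphisms; we correct this in Remark \ref{rmk outer}.

The closest earlier proof is that of \cite{Ch1}. Its first part is written out fully in \cite[Section 3]{Ch2}, which is still the reference for it (see for example \cite{CZ}). That proof has four steps. A Koszul-type differential is shown to be well defined by induction on the degree. Exactness is proved by a filtration argument. The differential is rewritten in terms of Drinfeld's elements $\widetilde v$. Finally the complex is split according to the eigenspaces of $\theta t_{w_0}$, which is possible because $w_0\theta=-1$ on $V$.

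We use Chan's resolution, but need none of these steps. Over the polynomial subalgebra $S(V)$ the resolution is \emph{equal} to the classical Koszul resolution, so it is well defined and exact from the start. Only its compatibility with a simple reflection has to be checked, and there the error term vanishes summand by summand. The Hopf trace formula and an average over $W$ then treat all $\delta$ at once. These last two tools are standard, and similar character sums appear in \cite[Section 3]{OS}, \cite[Section 4.3]{Ch1} and \cite[Section 3]{CD}. Passing from a resolution over one factor to a resolution over a twisted tensor product is also a familiar idea; see \cite{SW}.

We also reprove the second main result of \cite{Ch1}.

\begin{theorem}[Theorem \ref{thm rigid}]\label{thm second}
Let $R$ be crystallographic and $k$ real. Let $X=X(J,U)$ be a rigid module (Definition \ref{def rigid}) and let $r=\dim V-|J|$. Then $\dim\Ext^i_\HH(X,X)=\binom ri$, and $\theta^*$ acts on $\Ext_\HH^i(X,X)$ as $(-1)^i$.
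\end{theorem}

In \cite{Ch1} the sign is found by a computation with cochains in every degree. We use the Yoneda product to reduce to degree one, where the sign can be read off from a first-order deformation. The vanishing of higher $\Ext$-groups between discrete series, which \cite{Ch1} takes from \cite{OS}, is proved here. Unitarity is quoted, as in \cite{Ch1}, but only to show that $\theta$ acts on $X$ at all.

Section \ref{s prelim} fixes notation. Sections \ref{s koszul} and \ref{s EP} contain the whole proof of Theorem \ref{thm main}. Section \ref{s rigid} proves Theorem \ref{thm second}.

\section{Preliminaries}\label{s prelim}

\subsection{Root systems and graded affine Hecke algebras}
Let $R$ be a reduced root system in a finite-dimensional real vector space, with simple roots $\Delta$ and reflection group $W$. Let $V$ be the complexification of that space and $V^\vee$ its dual. Thus $s_\alpha(v)=v-\langle v,\alpha^\vee\rangle\alpha$ for $\alpha\in R$ and $v\in V$. Fix a function $k:\Delta\to\CC$ that takes equal values on $W$-conjugate roots.

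\begin{definition}[{\cite[Section 4]{Lu}}]
The graded affine Hecke algebra $\HH$ is the vector space $S(V)\otimes\CC[W]$, with the algebra structure in which $S(V)$ and $\CC[W]=\bigoplus_w\CC t_w$ are subalgebras, $p\,t_w=p\otimes t_w$, and
\begin{equation}\label{eqn cross}
t_{s_\alpha}v=s_\alpha(v)t_{s_\alpha}+k_\alpha\langle v,\alpha^\vee\rangle\qquad(\alpha\in\Delta,\ v\in V).
\end{equation}
\end{definition}

\subsection{Diagram automorphisms}\label{ss delta}
A \emph{diagram automorphism} is a linear automorphism $\delta$ of $V$ of finite order such that $\delta(\Delta)=\Delta$, and such that $k_{\delta(\alpha)}=k_\alpha$ and $\langle\delta(v),\delta(\alpha)^\vee\rangle=\langle v,\alpha^\vee\rangle$ for all $\alpha\in\Delta$ and $v\in V$. It acts on $\HH$ by $v\mapsto\delta(v)$ and $t_w\mapsto t_{\delta w\delta^{-1}}$. Examples are $\Id$ and $\theta=-w_0$. The finite cyclic group $\langle\delta\rangle$ is allowed to act unfaithfully on $V$; for instance $\langle\theta\rangle$ has order two even if $w_0=-1$.

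For an $\HH$-module $Z$, let $Z^\delta$ be the same space with $h$ acting as $\delta(h)$. If $X$ and $Y$ are $\HH\rtimes\langle\delta\rangle$-modules, then $\delta$ identifies $X$ with $X^\delta$ and $Y$ with $Y^\delta$. The exact functor $Z\mapsto Z^\delta$ therefore induces an automorphism $\delta^*$ of $\Ext^i_\HH(X,Y)$. On a projective resolution of $X$ with a compatible action of $\delta$, it is given by $f\mapsto\delta^{-1}\circ f\circ\delta$. For $\delta=\theta$ this is the definition in \cite[Section 4.1]{Ch1}.

\subsection{Parabolic induction and discrete series}
This subsection is needed only in Section \ref{s rigid}. For $J\subset\Delta$, let $W_J$ be the parabolic subgroup, $w_{0,J}$ its longest element, and $W^J$ the set of minimal length representatives of $W/W_J$. Let $V_J$ and $V_J^\vee$ be the spans of the roots in $J$ and of their coroots, and let $V_J^\perp\subset V$ be the annihilator of $V_J^\vee$. The subalgebra generated by $V$ and $\CC[W_J]$ is
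\[ \HH_J=\overline\HH_J\otimes S(V_J^\perp), \]
where $\overline\HH_J$ is generated by $V_J$ and $\CC[W_J]$. The analogue of $\theta$ for $\HH_J$ is $\theta_J=-w_{0,J}$. It preserves $\overline\HH_J$ and is $-1$ on the central subspace $V_J^\perp$.

For an $\HH_J$-module $M$, put $\Ind_JM=\HH\otimes_{\HH_J}M=\bigoplus_{w\in W^J}t_w\otimes M$. By (\ref{eqn cross}) and induction on the length, for $v\in V$, $w\in W^J$ and $m\in M$,
\begin{equation}\label{eqn triangular}
v(t_w\otimes m)\ \in\ t_w\otimes w^{-1}(v)m+\sum_{u\in W^J,\ l(u)<l(w)}t_u\otimes M .
\end{equation}

A \emph{discrete series} of $\overline\HH_J$ is a finite-dimensional irreducible module $U$ all of whose weights $\gamma\in V_J^\vee$ satisfy $\operatorname{Re}\gamma=\sum_{\alpha\in J}a_\alpha\alpha^\vee$ with every $a_\alpha<0$. Since $\theta_J$ permutes $J$, the module $U^{\theta_J}$ is again a discrete series. We let $V_J^\perp$ act on $U$ by zero, and write $X(J,U)=\Ind_JU$.

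We shall use the standard fact that all $\Ext$-groups between two finite-dimensional modules vanish if some central element has no eigenvalue common to both.

\section{The Koszul resolution of an $\HH$-module}\label{s koszul}

Write $S=S(V)$, and let $X$ be an $S$-module. Put $K_i=S\otimes X\otimes\wedge^iV$, with $S$ acting on the first factor. The classical Koszul resolution is the exact sequence of $S$-modules
\begin{equation}\label{eqn resolution}
0\to K_{\dim V}\xrightarrow{\,d\,}\cdots\xrightarrow{\,d\,}K_1\xrightarrow{\,d\,}K_0\to X\to0 .
\end{equation}
The last map is $p\otimes x\mapsto px$, and
\begin{equation}\label{eqn d}
d(p\otimes x\otimes v_1\wedge\dots\wedge v_i)=\sum_{j=1}^i(-1)^{j-1}\bigl(pv_j\otimes x\otimes\eta_j-p\otimes v_jx\otimes\eta_j\bigr),
\end{equation}
where $\eta_j$ is $v_1\wedge\dots\wedge v_i$ with $v_j$ omitted. To recall why it is exact, let $v$ run over a basis of $V$. The elements $v\otimes1-1\otimes v$ form a regular sequence in $S\otimes S$ with quotient $S$, so their Koszul complex resolves $S$ \cite[Section 4.5]{We}. The augmented complex is bounded and consists of free right $S$-modules, so it stays exact after applying $-\otimes_SX$.

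Now let $X$ be an $\HH$-module, and let $W$ act diagonally on $X\otimes\wedge^iV$. Since $\HH=S\otimes\CC[W]$, we have an equality of $S$-modules
\[ K_i=\HH\otimes_{\CC[W]}(X\otimes\wedge^iV). \]
This makes $K_i$ an $\HH$-module, which is projective because $\CC[W]$ is semisimple.

\begin{proposition}\label{prop koszul}
The maps in (\ref{eqn resolution}) are $\HH$-linear. Hence (\ref{eqn resolution}) is a projective resolution of the $\HH$-module $X$.
\end{proposition}

\begin{proof}
The last map is $h\otimes x\mapsto hx$, which is $\HH$-linear. For $d$, it suffices to show that its restriction to $1\otimes X\otimes\wedge^iV$ commutes with each simple reflection $s=s_\alpha$. Indeed, the restriction then extends to an $\HH$-map on $K_i$, and this extension equals $d$ because both are $S$-linear.

Applying (\ref{eqn cross}) to each of the two terms gives
\begin{align*}
t_s\bigl(v\otimes x\otimes\eta-1\otimes vx\otimes\eta\bigr)
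={}&s(v)\otimes t_sx\otimes s\eta-1\otimes s(v)t_sx\otimes s\eta\\
&+k_\alpha\langle v,\alpha^\vee\rangle\,1\otimes x\otimes(\eta-s\eta).
\end{align*}
By (\ref{eqn d}), we only need the last term to vanish for each pair $(v,\eta)=(v_j,\eta_j)$. Since $\ker\alpha^\vee$ is a hyperplane, $\wedge^iV$ is spanned by wedges $v_1\wedge\dots\wedge v_i$ with $v_2,\dots,v_i\in\ker\alpha^\vee$. For such a wedge, $s\eta_1=\eta_1$, and $\langle v_j,\alpha^\vee\rangle=0$ for $j\ge2$.
\end{proof}

\section{Twisted Euler-Poincar\'e pairing}\label{s EP}

\begin{theorem}\label{thm EP}
Let $\delta$ be a diagram automorphism, and let $X$ and $Y$ be finite-dimensional $\HH\rtimes\langle\delta\rangle$-modules. Then $\EP^\delta_\HH(X,Y)=\langle X,Y\rangle_W^{\delta-\mathrm{ellip},V}$.
\end{theorem}

\begin{proof}
Let $\delta$ act on all three factors of $K_i$. This action is compatible with that of $\HH$, and by (\ref{eqn d}) it commutes with the maps in (\ref{eqn resolution}). So $\Ext^i_\HH(X,Y)$, with its operator $\delta^*$, is the cohomology of a bounded complex with finite-dimensional terms
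\[ \Hom_\HH(K_i,Y)=M_i^W,\qquad M_i=\Hom_\CC(X\otimes\wedge^iV,Y). \]
For $g\in W\rtimes\langle\delta\rangle$ and $f\in M_i$, put $g^*f=g^{-1}\circ f\circ g$. The operator $|W|^{-1}\sum_w(w\delta)^*$ maps $M_i$ into $M_i^W$ and equals $\delta^*$ on $M_i^W$. Therefore
\[ \tr(\delta^*\mid M_i^W)=\frac1{|W|}\sum_{w\in W}\tr\bigl((w\delta)^*\mid M_i\bigr)
=\frac1{|W|}\sum_{w\in W}\tr_X(w\delta)\,\overline{\tr_Y(w\delta)}\,\tr_{\wedge^iV}(w\delta). \]
Take the alternating sum over $i$. The left side gives $\EP_\HH^\delta(X,Y)$, since an endomorphism of such a complex has the same alternating trace on the terms as on the cohomology (the Hopf trace formula). The right side gives $\langle X,Y\rangle_W^{\delta-\mathrm{ellip},V}$, since $\sum_i(-1)^i\tr_{\wedge^iV}(g)=\det_V(1-g)$.
\end{proof}

This completes the proof of Theorem \ref{thm main}.

\begin{remark}\label{rmk outer}
Let $R$ be of type $A_1\times A_1$, let $\delta$ exchange the factors, and let $X$ be the Steinberg module with $\delta$ acting as $1$. In \cite[Section 4.3]{Ch1} this is offered as a counterexample for outer automorphisms, on the ground that the twisted elliptic pairing is zero. Although every $w\delta$ has trace zero on $V$, two of these four elements are quarter turns, for which $\det_V(1-w\delta)=2$. The other two are reflections. So $\langle X,X\rangle_W^{\delta-\mathrm{ellip},V}=1$. Also $M_0^W=\CC$ and $M_1^W=M_2^W=0$, so $\EP^\delta_\HH(X,X)=1$ as well.
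\end{remark}

\section{$\theta^*$-action on $\Ext$-groups of rigid modules}\label{s rigid}

\subsection{$\Ext$-groups of discrete series}
The following form of second adjointness is known (compare \cite[Section 1]{BM}). We include a proof.

\begin{lemma}\label{lem adjoint}
For every $\HH_J$-module $M$ there is a surjective $\HH_J$-map $q:(\Ind_JM)^\theta\to M^{\theta_J}$, natural in $M$. For every $\HH$-module $Z$, it induces isomorphisms
\[ \Ext^i_\HH\bigl(Z,(\Ind_JM)^\theta\bigr)\cong\Ext^i_{\HH_J}(Z,M^{\theta_J}). \]
\end{lemma}

\begin{proof}
Let $y=w_0w_{0,J}$, the longest element of $W^J$, and put $q(\sum_wt_w\otimes m_w)=m_y$. The map $q$ commutes with $V$, by (\ref{eqn triangular}) and the identity $y^{-1}\theta=\theta_J$ on $V$. It commutes with $W_J$, since $W$ permutes the summands of $\Ind_JM$ and $(w_0ww_0)y=y(w_{0,J}ww_{0,J})$ for $w\in W_J$.

Thus $x\mapsto(h\mapsto q(\theta(h)x))$ is an $\HH$-map $(\Ind_JM)^\theta\to\Hom_{\HH_J}(\HH,M^{\theta_J})$. The left $\HH_J$-module $\HH$ is free on the $t_u$, where $u$ runs over representatives of $W_J\backslash W$. Up to an automorphism of $M$, the vector $q(\theta(t_u)x)$ is the component of $x$ at the coset $w_0u^{-1}W_J$. Each coset occurs once, so the map is bijective. Now apply Shapiro's lemma.
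\end{proof}

The next result is due to Opdam-Solleveld \cite[Theorem 3.8]{OS}. An algebraic proof in \cite{Ch2} combines the complex of Deligne-Lusztig and Kato \cite{Ka} with a duality theorem for $\Ext$-groups. We follow that idea, but the length of (\ref{eqn resolution}) lets us omit the duality theorem.

\begin{proposition}\label{prop discrete}
If $U$ and $U'$ are discrete series of $\overline\HH_J$, then $\Ext^i_{\overline\HH_J}(U,U')=0$ for all $i>0$.
\end{proposition}

\begin{proof}
We may assume $\overline\HH_J=\HH$, so that $n=\dim V=|\Delta|$, and also that $n\geq1$. Put $Z=(U')^\theta$ and $C_j=\bigoplus_{|I|=n-j}\Ind_IZ$, where $I\subset\Delta$. With the usual signs, the natural surjections $\Ind_IZ\to\Ind_{I\cup\{\beta\}}Z$ make $C_\bullet$ a complex of $\HH$-modules with $C_0=Z$. The linear isomorphisms $t_w\otimes z\mapsto wW_I\otimes t_wz$ identify it with $Z$ tensored with the augmented chain complex of the Coxeter complex. The Coxeter complex triangulates an $(n-1)$-sphere \cite[Section 1.15]{Hu}, so there is an exact sequence
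\[ 0\to N\to C_n^\theta\to\dots\to C_1^\theta\to U'\to0 . \]

Let $I\ne\Delta$ and choose $\beta\in\Delta\setminus I$. The fundamental weight $\omega_\beta$ lies in $V_I^\perp$, so it is central in $\HH_I$ and $\theta_I(\omega_\beta)=-\omega_\beta$. Its eigenvalues have negative real part on $U$ and positive real part on $Z^{\theta_I}$. By Lemma \ref{lem adjoint}, $\Ext^*_\HH(U,C_j^\theta)=0$ for all $j\ge1$. Hence $\Ext^i_\HH(U,U')\cong\Ext_\HH^{i+n}(U,N)$, which vanishes for $i>0$ by Proposition \ref{prop koszul}.
\end{proof}

\subsection{Rigid modules}

\begin{definition}[{\cite[Section 5.1]{Ch1}}]\label{def rigid}
A subset $J\subset\Delta$ is \emph{rigid} if $w=1$ is the only element of $W$ with $w(J)=J$. A \emph{rigid module} is a module $X(J,U)$ with $J$ rigid and $U$ a discrete series of $\overline\HH_J$.
\end{definition}

The weight argument in the next lemma comes from \cite[Section 5.1]{Ch1}.

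\begin{lemma}\label{lem summand}
Let $J$ be rigid. Let $M$ and $M'$ be finite-dimensional $\HH_J$-modules whose composition factors are discrete series. Then $1\otimes M$ is the generalized $0$-eigenspace of $V_J^\perp$ on $\Ind_JM$. It is a direct summand over $\HH_J$, and induction gives isomorphisms
\[ \Ext^i_{\HH_J}(M',M)\cong\Ext^i_\HH(\Ind_JM',\Ind_JM). \]
\end{lemma}

\begin{proof}
By (\ref{eqn triangular}), the weights of $\Ind_JM/(1\otimes M)$ are the $w\gamma$, where $1\neq w\in W^J$ and $\gamma$ is a weight of $M$. Suppose such a weight vanishes on $V_J^\perp$, that is, $w\gamma\in V_J^\vee$. We have $\operatorname{Re}w\gamma=\sum_{\alpha\in J}a_\alpha w(\alpha^\vee)$, with all $a_\alpha<0$ and all $w(\alpha^\vee)$ positive coroots. No cancellation can occur, so every $w(\alpha^\vee)$ lies in $V_J^\vee$. Then $w$ permutes the positive coroots in $V_J^\vee$, and so $w(J)=J$. This contradicts rigidity, and proves the first assertion.

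Since $V_J^\perp$ is central in $\HH_J$, its other generalized eigenspaces form an $\HH_J$-complement $Q$ to $1\otimes M$, and $\Ext_{\HH_J}^*(M',Q)=0$. Frobenius reciprocity gives the last assertion.
\end{proof}

\begin{theorem}\label{thm rigid}
Let $X=X(J,U)$ and $X'=X(J,U')$ be rigid modules, and let $r=\dim V_J^\perp$.
\begin{enumerate}
\item If $U\not\cong U'$, then $\Ext^*_\HH(X,X')=0$. The Yoneda algebra $\Ext_\HH^*(X,X)$ is the exterior algebra on $(V_J^\perp)^*$. In particular, $\dim\Ext^i_\HH(X,X)=\binom ri$.
\item For any extension of $X$ to an $\HH\rtimes\langle\theta\rangle$-module, $\theta^*$ acts on $\Ext^i_\HH(X,X)$ as $(-1)^i$.
\item If $R$ is crystallographic and $k$ is real, such an extension exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Lemma \ref{lem summand}, the K\"unneth formula and Proposition \ref{prop discrete} give
\[ \Ext^i_\HH(X,X')\cong\Ext_{\HH_J}^i(U,U')\cong\Hom_{\overline\HH_J}(U,U')\otimes\Ext^i_{S(V_J^\perp)}(\CC,\CC). \]
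This is zero if $U\not\cong U'$. If $U'=U$, the resulting bijection
\[ \wedge^\bullet(V_J^\perp)^*=\Ext^*_{S(V_J^\perp)}(\CC,\CC)\longrightarrow\Ext_\HH^*(X,X) \]
is induced by the exact functor $N\mapsto\Ind_J(U\otimes N)$, so it respects Yoneda products.

(2) The map $\theta^*$ is an algebra automorphism, so by (1) it suffices to treat $i=1$. For $\nu\in(V_J^\perp)^*$, let $N_\nu=\CC[\varepsilon]/(\varepsilon^2)$, with $v\in V_J^\perp$ acting as $\nu(v)\varepsilon$. The class of $\nu$ in $\Ext_\HH^1(X,X)$ is represented by $E_\nu=\Ind_J(U\otimes N_\nu)$, on which $\varepsilon$ acts as the composite $E_\nu\to X\to E_\nu$.

Put $\mu=\theta^*(\nu)$. Then there is an $\HH$-isomorphism $E_\mu\cong E_\nu^\theta$ commuting with $\varepsilon$. Composing it with the map $q$ of Lemma \ref{lem adjoint}, we obtain a surjective $\HH_J$-map
\[ E_\mu\longrightarrow(U\otimes N_\nu)^{\theta_J} \]
commuting with $\varepsilon$. Each $v\in V_J^\perp$ acts on the target as $-\nu(v)\varepsilon$, which is nilpotent. So the map remains surjective on the generalized $0$-eigenspace of $V_J^\perp$. By Lemma \ref{lem summand} this space is $1\otimes(U\otimes N_\mu)$, on which $v$ acts as $\mu(v)\varepsilon$. Since $\varepsilon$ is non-zero on the target, $\mu=-\nu$.

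(3) Under these hypotheses, discrete series are unitary \cite[Theorem 7.2]{So}, and parabolic induction preserves unitarity \cite[Corollary 1.4]{BM}. Hence $X$ is semisimple, and so irreducible by (1) in degree zero.

As $\theta_J$ is inner on $W_J$, the modules $U$ and $U^{\theta_J}$ have the same $W_J$-character. We apply Theorem \ref{thm EP} with $\delta=\Id$ (compare \cite[Section 8]{Ch2}). With Proposition \ref{prop discrete}, it gives
\[ \dim\Hom_{\overline\HH_J}(U,U^{\theta_J})=\EP^{\Id}_{\overline\HH_J}(U,U^{\theta_J})=\EP^{\Id}_{\overline\HH_J}(U,U)=1 . \]
Thus $U^{\theta_J}\cong U$. By Lemmas \ref{lem adjoint} and \ref{lem summand}, $\Hom_\HH(X,X^\theta)\cong\Hom_{\HH_J}(X,U)\ne0$. So $X\cong X^\theta$, and by Schur's lemma the isomorphism can be scaled to have square $1$.
\end{proof}

\end{document}
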